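\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\TAR}{\mathcal{A}}
\newcommand{\TJ}{\mathcal{J}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\up}{\nearrow}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{The diameter of independent set reconfiguration \\ on bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to lower-order terms, how long a shortest reconfiguration sequence between two independent sets of an $n$-vertex bipartite graph can be. Under the token jumping model with $k$ tokens the answer is $\frac43 m^{3/2}+\Oh(m)$, where $m=\min\{k,n-k\}$. Under the token addition/removal model it is $\frac{2\sqrt2}{3}n^{3/2}+\Oh(n)$, which improves the $\Oh(n^4)$ bound of Lokshtanov and Mouawad. The worst case is $\Theta(n^{4/3})$ on planar bipartite graphs and $\Theta(n\log n)$ on bipartite graphs of any fixed treewidth at least two.
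\end{abstract}

\section{Introduction}\label{sec-intro}
A reconfiguration problem asks whether one feasible solution can be turned into another by small changes, each of which preserves feasibility~\cite{Heuvel,Ito}. When the answer is positive, the next question is how many changes are needed. The two questions are closely related, since a polynomial bound on the number of changes places the decision problem in \NP.

This paper concerns independent sets of bipartite graphs, and we speak of the vertices of an independent set as carrying tokens. A step of the \emph{token addition/removal} (TAR) model of Ito et al.~\cite{Ito} adds or removes one token, subject to a lower bound on the number of tokens. A step of the \emph{token jumping} (TJ) model of Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM} moves one token to any other vertex. In both models the occupied vertices must stay independent. Passing to complements turns TAR into the reconfiguration of vertex covers whose size is bounded from above.

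Deciding reachability in these models is \PSPACE-complete on general graphs~\cite{Ito,KMM}. Bousquet, Durain, Pierron, and Thomass\'e~\cite{BDPT} studied the largest finite distance between two independent sets of size $k$ in an $n$-vertex graph, which can be exponential in $n$. Bipartite graphs behave differently. Lokshtanov and Mouawad~\cite{LM} proved that reachability under TAR and TJ is \NP-complete on bipartite graphs, although it is \PSPACE-complete if tokens have to slide along edges. Membership in \NP\ rests on their theorem that every connected component of the reconfiguration graph has diameter $\Oh(n^4)$. They suspected that this bound is too large, and gave an example in which some vertices have to be touched twice. We are not aware of an earlier superlinear lower bound.

We find the correct exponent and the correct leading constant, for every number of tokens. Let $m=\min\{k,n-k\}$. We show (Theorem~\ref{th-main}) that the largest finite TJ distance between two independent sets of size $k$ in an $n$-vertex bipartite graph is
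\[
\tfrac43\, m^{3/2}+\Oh(m).
\]
Under TAR, the bound $\Oh(n^4)$ becomes $\frac{2\sqrt2}{3}n^{3/2}+\Oh(n)$. For vertex covers of size at most $\kappa$ we get $\frac83\kappa^{3/2}+\Oh(\kappa)$, however large the graph is. Both of these bounds are attained as well.

For the lower bound (Section~\ref{sec-lower}) we use bicliques of increasing size. To move the tokens across one biclique we need spare tokens, and these become available only when all earlier parts of the graph have their tokens on one prescribed side. The prescribed side alternates, so the earlier parts are crossed again and again. Forcing part of a graph to move back and forth is also the idea behind the ``toll booths'' of~\cite{BDPT}, whose graphs are not bipartite.

For the upper bound (Section~\ref{sec-upper}) we use the classical fact that the independent sets of a bipartite graph form a lattice. Lokshtanov and Mouawad~\cite{LM} showed that if a larger independent set is reachable, then one is reachable by a sequence that moves tokens in a single direction. The recent preprint~\cite{SmallTW} treats this fact in lattice terms, and observes that two largest sets of a component are connected through their join. These two statements make up our Lemma~\ref{le-improve}, and by themselves they give a quadratic bound. The underlying uncrossing argument is familiar from graph searching~\cite{BS} and from submodular percolation~\cite{BW}. To get below $n^2$, we arrange the sequence into greedy \emph{sweeps} of alternating direction. Our main lemma says that the $i$th sweep puts tokens on at least $i-1$ vertices that never carried one before. Hence there are only $\Oh(\sqrt m)$ sweeps, and adding up their lengths gives the same constant as the lower bound.

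In Section~\ref{sec-sparse} we turn to sparse bipartite graphs. The vertices first touched in the $i$th sweep induce a subgraph of pathwidth $\Omega(i)$. To prove this we adapt a result of de Berg, Jansen, and Mukherjee~\cite{BJM}, who bounded the number of spare tokens needed under TAR by the pathwidth. Together with a second construction, this shows that the worst-case diameter is $\Theta(n^{4/3})$ for planar graphs and $\Theta(n\log n)$ for any fixed treewidth at least two. For maximum degree four it is still $\Theta(n^{3/2})$.

\section{Preliminaries}\label{sec-prelim}
All graphs are finite and simple. Unless stated otherwise, $G$ is an $n$-vertex bipartite graph with a fixed bipartition $(L,R)$. We write $G[X]$ for the subgraph induced by $X$ and $X\Delta Y$ for the symmetric difference of $X$ and $Y$. For an integer $j$, we let $\side(j)=L$ if $j$ is odd and $\side(j)=R$ if $j$ is even.

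\paragraph{Reconfiguration graphs.}
The \emph{nodes} of $\TAR_k(G)$ are the independent sets of $G$ of size at least $k$, and two nodes $X,Y$ are adjacent if $|X\Delta Y|=1$. The nodes of $\TJ_k(G)$ are the independent sets of size exactly $k$, and two nodes $X,Y$ are adjacent if $|X\Delta Y|=2$. For $\kappa\le n$, the reconfiguration graph of vertex covers of size at most $\kappa$ is isomorphic to $\TAR_{n-\kappa}(G)$. The two models are related as follows.

\begin{proposition}[\cite{KMM}]\label{pr-tj}
If $I$ and $J$ are independent sets of size $k\ge1$, then $\dist_{\TAR_{k-1}(G)}(I,J)=2\,\dist_{\TJ_k(G)}(I,J)$. In particular, one distance is finite if and only if the other is.
\end{proposition}

\paragraph{The lattice of independent sets.}
For an independent set $X$, let $\varphi(X)=(X\cap L)\cup(R\setminus X)$. Note that $\varphi(X)\Delta\varphi(Y)=X\Delta Y$. We write $X\preceq Y$ if $\varphi(X)\subseteq\varphi(Y)$, that is, if $Y\setminus X\subseteq L$ and $X\setminus Y\subseteq R$. Define
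\[
X\vee Y=\bigl((X\cup Y)\cap L\bigr)\cup(X\cap Y\cap R),\qquad
X\wedge Y=(X\cap Y\cap L)\cup\bigl((X\cup Y)\cap R\bigr).
\]
Both sets are independent, because an edge inside one of them would lie inside $X$ or inside $Y$. The map $\varphi$ turns $\vee$ and $\wedge$ into union and intersection, and
\begin{equation}\label{eq-mod}
|X\vee Y|+|X\wedge Y|=|X|+|Y|.
\end{equation}
For $X\preceq Y$, the \emph{interval} $[X,Y]$ consists of all independent sets $Z$, of any size, with $X\preceq Z\preceq Y$. A \emph{peak} of an interval is a member of maximum size. Exchanging $L$ and $R$ reverses $\preceq$ and exchanges $\vee$ with $\wedge$. We use this symmetry freely.

\paragraph{Path decompositions.}
A \emph{path decomposition} of a graph $F$ is a sequence of subsets of $V(F)$, called \emph{bags}, such that every edge lies in some bag and the bags containing any given vertex form a non-empty consecutive run. Its \emph{width} is the largest bag size minus one, and the \emph{pathwidth} $\pw(F)$ is the least possible width. Without increasing the width, a path decomposition can be made \emph{nice}: the first and last bags are empty, and each later bag arises from its predecessor by \emph{introducing} or \emph{forgetting} one vertex. Deleting a vertex lowers the pathwidth by at most one. The following known bounds (see also the survey~\cite{Bodlaender}) are needed only in Section~\ref{sec-sparse}.

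\begin{proposition}\label{pr-pw}
\leavevmode
\begin{itemize}
\item[(a)] For every fixed graph $H$, the $n$-vertex $H$-minor-free graphs have pathwidth $\Oh(\sqrt n)$~\cite{AST,Bodlaender}.
\item[(b)] For every fixed $w$, the $n$-vertex graphs of treewidth at most $w$ have pathwidth $\Oh(\log n)$~\cite{KS}.
\item[(c)] The complete ternary tree of height $b$ has pathwidth at least $b$~\cite{EST}.
\item[(d)] For every $b\ge1$ there is a connected cubic graph with $\Oh(b)$ vertices and pathwidth at least $b$, since cubic expanders have linear treewidth~\cite{GM}.
\end{itemize}
\end{proposition}

\section{Tight bounds under token jumping and token addition/removal}\label{sec-main}
All constants hidden in the $\Oh$-notation in this section are absolute. Our main result is the following.

\begin{theorem}\label{th-main}
\leavevmode
\begin{itemize}
\item[(a)] Let $1\le k<n$ and $m=\min\{k,n-k\}$. The largest diameter of a component of $\TJ_k(G)$, over all $n$-vertex bipartite graphs $G$, is $\frac43m^{3/2}+\Oh(m)$.
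\item[(b)] The largest diameter of a component of $\TAR_k(G)$, over all $k$ and all $n$-vertex bipartite graphs $G$, is $\frac{2\sqrt2}{3}n^{3/2}+\Oh(n)$.
\item[(c)] The largest diameter of a component of the reconfiguration graph of vertex covers of size at most $\kappa$, over all bipartite graphs, is $\frac83\kappa^{3/2}+\Oh(\kappa)$.
\end{itemize}
\end{theorem}

The lower bounds come from Theorem~\ref{th-lower} and the upper bounds from Theorem~\ref{th-upper}. For (a), we apply Proposition~\ref{pr-tj} and note that replacing $k$ by $k-1$ changes $m$ by at most one. For (b), we use $m\le n/2$ in the upper bound and $k=\lfloor n/2\rfloor$ in the lower bound. For the upper bound in (c), we may assume $\kappa\le n$ and take $k=n-\kappa$; then $m\le\kappa$, and $|I|-k\le\kappa$ for every node $I$. For the lower bound in (c), we take $n=2\kappa$ and $k=\kappa+1$.

\subsection{Lower bound}\label{sec-lower}
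Fix integers $r\ge2$, $c\ge1$, $p\ge r+2$, and $q\ge1$. We build a bipartite graph $G$ from the following disjoint pieces.
\begin{itemize}
\item There are \emph{blocks} $B_1,\dots,B_{r+1}$. The block $B_1$ induces a matching with $c$ edges, and for $j\ge2$ the block $B_j$ induces $K_{j,j}$. We let $P_j=B_j\cap\side(j)$ and $Q_j=B_j\setminus\side(j)$.
\item There are sets of \emph{rewards} $Y_1,\dots,Y_r$, where $Y_j\subseteq\side(j)$, $|Y_1|=1$, and $|Y_j|=2$ for $j\ge2$. Each vertex of $Y_j$ is adjacent to all of $(B_1\cup\dots\cup B_j)\setminus\side(j)$ and to all rewards outside $\side(j)$.
\item There is a separate component $K_{p,q}$ with parts $F$ and $F'$, where $|F|=p$. It serves only to adjust the numbers of vertices and tokens.
\end{itemize}
Exactly $j$ vertices of $Y_1\cup\dots\cup Y_j$ lie in $\side(j)$, and the other $j-1$ lie on the opposite side. The rewards in an independent set all lie on one side, so there are at most $r$ of them. Let
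\[
I=F\cup Q_1\cup\dots\cup Q_r\cup Q_{r+1},\qquad J=F\cup Q_1\cup\dots\cup Q_r\cup P_{r+1},\qquad k=|I|=|J|.
\]

\begin{lemma}\label{le-connected}
The sets $I$ and $J$ lie in the same component of $\TAR_{k-1}(G)$.
\end{lemma}

\begin{proof}
Call a node \emph{plain} if it consists of $F$ and, for every $j$, one of $P_j$ and $Q_j$. Plain nodes have size $k$. In a plain node we can move $B_1$ to its other side, one edge at a time. Now let $1\le j\le r$, and consider a plain node whose vertices in $B_1,\dots,B_j$ all lie in $\side(j)$. We can add the $j$ rewards of $(Y_1\cup\dots\cup Y_j)\cap\side(j)$, remove the $j+1$ occupied vertices of $B_{j+1}$, add the other side of $B_{j+1}$, and remove the rewards. The size never falls below $k-1$.

By induction on $j$, any two plain nodes that differ only on $B_1\cup\dots\cup B_j$ are connected. Indeed, to pass from $j$ to $j+1$, we bring the first $j$ blocks to $\side(j)$, move $B_{j+1}$ if necessary, and bring the first $j$ blocks to their final positions. The case $j=r+1$ applies to $I$ and $J$.
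\end{proof}

\begin{lemma}\label{le-long}
Every path from $I$ to $J$ in $\TAR_{k-1}(G)$ has length at least $2\sum_{j=1}^{r-1}(2c+j^2-1)$.
\end{lemma}

\begin{proof}
Fix such a path. Every node on it meets $F$, and hence misses $F'$. Otherwise the first node that misses $F$ would also miss $F'$, and would have size at most $k-p+r\le k-2$.

For $1\le j\le r$, let $Z_j$ be the first node on the path that misses $Q_i$ for some $i>j$. It exists because $J$ misses $Q_{r+1}$, and the nodes $Z_1,\dots,Z_r$ occur in this order. The predecessor of $Z_j$ contains $Z_j$ and meets $Q_h$ for every $h>j$. Consequently $Z_j$ contains no vertex of any $P_h$ or $Y_h$ with $h>j$. In particular it misses the whole block $B_i$ and contains at most $j$ rewards. An independent set contains at most half of each block, so
\[
k-1\le|Z_j|\le k-i+j\le k-1.
\]
Thus $i=j+1$, the set $Z_j$ contains half of each of $B_1,\dots,B_j$, and it contains exactly $j$ rewards. These rewards must be those of $(Y_1\cup\dots\cup Y_j)\cap\side(j)$, so $Y_j\subseteq Z_j$. It follows that
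\[
Z_j\cap(B_1\cup\dots\cup B_j)=\side(j)\cap(B_1\cup\dots\cup B_j).
\]
For $j<r$, the nodes $Z_j$ and $Z_{j+1}$ therefore differ on all of $B_1\cup\dots\cup B_j$. This set has $2c+j(j+1)-2\ge2c+j^2-1$ vertices.

The node $Z_r$ is the first one that misses $B_{r+1}$, and we have shown that it comes at least $\sum_{j=1}^{r-1}(2c+j^2-1)$ steps after $I$. The block $B_{r+1}$ is a component of $G$, so exchanging its two sides is an automorphism of $G$, and this automorphism exchanges $I$ and $J$. Hence the last node that misses $B_{r+1}$ comes at least as many steps before $J$.
\end{proof}

\begin{theorem}\label{th-lower}
Let $1\le k<n$ and $m=\min\{k,n-k\}$. There is an $n$-vertex bipartite graph $G$ with independent sets $I$ and $J$ of size $k$ such that
\[
\tfrac83m^{3/2}-\Oh(m)\le\dist_{\TAR_{k-1}(G)}(I,J)<\infty.
\]
\end{theorem}

\begin{proof}
We may assume that $m$ is large. Let $r=\lfloor\sqrt m\rfloor$ and $h=m-2r$, and choose
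\[
c=h-\sum_{j=2}^{r+1}j,\qquad p=k-h,\qquad q=n-k-m+1.
\]
Then $c=m/2-\Oh(\sqrt m)\ge1$, $p\ge2r\ge r+2$, and $q\ge1$. The graph constructed above has $2h+(2r-1)+p+q=n$ vertices, and $|I|=h+p=k$. By Lemmas~\ref{le-connected} and~\ref{le-long}, the distance from $I$ to $J$ is finite and at least $4cr+\frac23r^3-\Oh(m)=\frac83m^{3/2}-\Oh(m)$.
\end{proof}

\subsection{Upper bound}\label{sec-upper}
We now show that no bipartite graph does asymptotically worse.

\begin{theorem}\label{th-upper}
Let $G$ be an $n$-vertex bipartite graph, $0\le k\le n$, and $m=\min\{k,n-k\}$. If $I$ and $J$ lie in the same component of $\TAR_k(G)$, then
\[
\dist_{\TAR_k(G)}(I,J)\le\tfrac83m^{3/2}+\Oh(m)+(|I|-k)+(|J|-k).
\]
\end{theorem}

The case $m=0$ is trivial, so we fix $G$ and $k$ with $m\ge1$. A path in $\TAR_k(G)$ is \emph{ascending} if each of its steps adds a vertex of $L$ or removes a vertex of $R$. The reverse of an ascending path is \emph{descending}. We write $X\up Y$ if there is an ascending path, possibly of length zero, from $X$ to $Y$. In that case $X\preceq Y$ and the path has length $|X\Delta Y|$. The relation $\up$ is transitive. A node is \emph{optimal} if no node of its component is larger.

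The proof has two stages. We first record two basic properties of ascending paths. We then define the sweeps and bound their total length.

\begin{lemma}\label{le-project}
Suppose that $X\up Y$, and let $Z$ be an independent set.
\begin{itemize}
\item[(a)] If $Z$ is a peak of $[X\wedge Z,Z]$, then $X\vee Z\up Y\vee Z$.
\item[(b)] If $Z$ is a peak of $[Z,Y\vee Z]$, then $X\wedge Z\up Y\wedge Z$.
\item[(c)] If $Z$ is a peak of $[X,Y]$, then $X\up Z\up Y$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $T$ run through an ascending path from $X$ to $Y$. We have $T\wedge Z\in[X\wedge Z,Z]$, so $|T\wedge Z|\le|Z|$, and \eqref{eq-mod} gives $|T\vee Z|\ge|T|\ge k$. The sets $T\vee Z$ are non-decreasing under $\preceq$, and consecutive ones differ in at most one vertex. After deleting repetitions they form the required path. Part (b) is symmetric, and (c) follows from (a) and (b).
\end{proof}

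The next lemma is known~\cite{LM,SmallTW}. We include a short proof.

\begin{lemma}\label{le-improve}
If a node $X$ is not optimal, then there is a node $Y$ with $|Y|>|X|$ such that $X\up Y$ or $Y\up X$. If $X$ and $X'$ are optimal nodes of the same component, then $X\up X\vee X'$ and $X'\up X\vee X'$.
\end{lemma}

\begin{proof}
Let $X$ be a node for which no such $Y$ exists. Call a node $T$ \emph{enclosed} if there are nodes $U$ and $W$ with $U\up X\up W$ and $U\preceq T\preceq W$. In this situation Lemma~\ref{le-project}(c) and the assumption on $X$ show that $X$ is a peak of both $[U,X]$ and $[X,W]$. So $|T\wedge X|\le|X|$ and $|T\vee X|\le|X|$, and \eqref{eq-mod} yields
\begin{equation}\label{eq-enclosed}
|T|\le|T\vee X|\le|X|.
\end{equation}

We claim that every neighbor $T'$ of an enclosed node $T$ is enclosed. Adjacent nodes are comparable, so by symmetry we may assume $T\preceq T'$. Then $U\preceq T'$. Let $W'$ be a peak of $[T\vee X,W]$. We have $X\up W'$ by Lemma~\ref{le-project}(b), and $|W'|\ge|T|$ by \eqref{eq-enclosed}. If $T'\preceq W'$ we are done. Otherwise $T'\wedge W'=T$. Then $T'\vee W'$ differs from $W'$ in one vertex and has size $|W'|+|T'|-|T|\ge|T'|\ge k$. Hence $X\up T'\vee W'$, which proves the claim.

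Since $X$ is enclosed, so is every node $T$ of its component, and \eqref{eq-enclosed} shows that $X$ is optimal. This proves the first statement. If $T$ is optimal as well, then \eqref{eq-enclosed} shows that $T\vee X$ is a peak of $[X,W]$, so $X\up T\vee X$ by Lemma~\ref{le-project}(c). Every optimal node satisfies our assumption on $X$, and the second statement follows.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.05,yscale=0.5]
\foreach \x/\name in {0/{E_4},2.6/{E_2},4.2/{S},5.4/{E_1},7.5/{E_3},10.7/{E_5}}{
  \draw[dotted] (\x,0.3) -- (\x,-5.3);
  \node at (\x,0.9) {$\name$};
}
\foreach \x/\name in {1.3/{D_4},3.4/{D_2},4.8/{D_1},6.45/{D_3},9.1/{D_5}}{
  \node at (\x,-0.1) {\small $\name$};
}
\draw[thick,->] (4.2,-1) -- (5.4,-1);
\draw[thick,->] (5.4,-2) -- (2.6,-2);
\draw[thick,->] (2.6,-3) -- (7.5,-3);
\draw[thick,->] (7.5,-4) -- (0,-4);
\draw[thick,->] (0,-5) -- (10.7,-5);
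\end{tikzpicture}
\caption{The first five sweeps, with $\preceq$ running from left to right. The $i$th sweep touches each vertex of $D_1\cup\dots\cup D_i$ exactly once.}
\label{fig-sweeps}
\end{figure}

Let $S$ be a node of size exactly $k$, and put $E_{-1}=E_0=S$. For $i=1,2,\dots$ we define $X_i$ and $E_i$ as follows, breaking ties arbitrarily.
\begin{itemize}
\item If $i$ is odd, $X_i$ is a largest node with $E_{i-1}\up X_i$, and $E_i=E_{i-2}\vee X_i$.
\item If $i$ is even, $X_i$ is a largest node with $X_i\up E_{i-1}$, and $E_i=E_{i-2}\wedge X_i$.
\end{itemize}
The next lemma shows that each $E_i$ is a node, so the definition makes sense. It also provides a path from $E_{i-1}$ through $X_i$ to $E_i$, which we call the \emph{$i$th sweep}.

\begin{lemma}\label{le-sweep}
If $i$ is odd, then $E_{i-1}\up X_i\up E_i$ and $X_i$ is a peak of $[E_{i-1},E_i]$. If $i$ is even, then $E_i\up X_i\up E_{i-1}$ and $X_i$ is a peak of $[E_i,E_{i-1}]$. In both cases, if $X_i$ is not optimal then $|X_{i+1}|>|X_i|$.
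\end{lemma}

\begin{proof}
We use induction on $i$, and by symmetry we take $i$ odd. We have $E_{i-1}\up E_{i-2}$, trivially if $i=1$ and by induction otherwise. By Lemma~\ref{le-project}(c) and the choice of $X_i$, the node $X_i$ is a peak of $[E_{i-1},X_i]$. Applying Lemma~\ref{le-project}(a) to $E_{i-1}\up E_{i-2}$ with $Z=X_i$ gives $X_i\up E_i$. Hence $E_{i-1}\up E_i$. Another use of Lemma~\ref{le-project}(c) and the choice of $X_i$ shows that $X_i$ is a peak of $[E_{i-1},E_i]$.

If $X_i$ is not optimal, take the larger node $Y$ given by Lemma~\ref{le-improve}. The choice of $X_i$ rules out $X_i\up Y$. So $Y\up X_i\up E_i$, and $|X_{i+1}|\ge|Y|>|X_i|$.
\end{proof}

Let $r\ge1$ be the first index for which $X_r$ is optimal. Then $|X_i|\ge k+i-1$ for $1\le i\le r$. The ends of the sweeps form a chain (Figure~\ref{fig-sweeps}):
\[
\cdots\preceq E_4\preceq E_2\preceq S\preceq E_1\preceq E_3\preceq\cdots.
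\]
For $i\ge1$, let $A_i=E_i\setminus E_{i-2}$, $C_i=E_{i-2}\setminus E_i$, and $D_i=A_i\cup C_i$. Under $\varphi$, the sets $D_i$ are the differences between consecutive members of this chain. So they are pairwise disjoint, and $E_{i-1}\Delta E_i=D_1\cup\dots\cup D_i$. Moreover $E_{i-2}$ agrees with $S$ on $D_i$, which gives $C_i\subseteq S$ and $A_i\cap S=\emptyset$.

Write $a_i=|A_i|$, $c_i=|C_i|$, and $s_i=|E_i|-k\ge0$. Then $s_{-1}=s_0=0$ and $a_i-c_i=s_i-s_{i-2}$. Therefore $\sum_{j\le i}a_j=\sum_{j\le i}c_j+s_{i-1}+s_i$, and the $i$th sweep has length
\begin{equation}\label{eq-length}
\ell_i=2\sum_{j=1}^{i}c_j+s_{i-1}+s_i.
\end{equation}
Since $\sum_{j\le r}c_j\le|S|=k$ and $\sum_{j\le r}c_j\le\sum_{j\le r}a_j\le n-k$, we also have
\begin{equation}\label{eq-budget}
\sum_{j=1}^{r}c_j\le m.
\end{equation}

Our main lemma finds, inside $D_i$, an obstacle that the $(i-2)$th sweep could not pass although many spare tokens lay just behind it. We postpone its proof to the end of the section.

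\begin{lemma}\label{le-obstacle}
Let $3\le i\le r$ be odd. There are nodes $W\preceq Z$ such that
\begin{itemize}
\item[(a)] $Z\setminus W=A_i$ and $W\setminus Z=C_i$;
\item[(b)] $Z$ is a peak of $[W,Z]$, $|Z|\ge k+i-2$, and $|W|\ge k+s_{i-2}$;
\item[(c)] there is no ascending path from $W$ to $Z$.
\end{itemize}
For even $i$ in the same range, this holds with the roles of $L$ and $R$ exchanged.
\end{lemma}

\begin{corollary}\label{co-growth}
For $3\le i\le r$ we have $a_i\ge i-1$ and $c_i>s_{i-2}$.
\end{corollary}

\begin{proof}
By symmetry let $i$ be odd. If $|W\cap Z|\ge k$, then removing $C_i$ and afterwards adding $A_i$ would be an ascending path from $W$ to $Z$. Hence $|Z|-a_i=|W|-c_i=|W\cap Z|<k$, and both inequalities follow from Lemma~\ref{le-obstacle}(b).
\end{proof}

\begin{lemma}\label{le-count}
We have $|E_{r-2}|\le2k$ and $\dist_{\TAR_k(G)}(S,E_{r-2})\le\frac43m^{3/2}+\Oh(m)$.
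\end{lemma}

\begin{proof}
If $r\le2$ then $E_{r-2}=S$, so assume $r\ge3$. Corollary~\ref{co-growth} and \eqref{eq-budget} give
\begin{equation}\label{eq-slack}
\sum_{i=1}^{r-2}s_i\le m.
\end{equation}
In particular $|E_{r-2}|\le k+m\le2k$.

Let $t_j=\min\{s_j,r\}$. We claim that $c_j\ge j-1+t_{j-2}-t_j$ for $3\le j\le r$. If $s_j\le r$, this follows from $c_j=a_j+s_{j-2}-s_j$ and $a_j\ge j-1$. If $s_j>r$, the right-hand side is at most $t_{j-2}\le s_{j-2}<c_j$. Summing the claim, we get for $2\le i\le r$ that
\[
2\sum_{j=i+1}^{r}c_j\ \ge\ r(r-1)-i(i-1)-2(t_{r-1}+t_r)\ \ge\ r^2-i^2-5r.
\]
Together with \eqref{eq-budget}, this yields
\begin{equation}\label{eq-prefix}
0\le2\sum_{j=1}^{i}c_j\le2m-r^2+i^2+6r\qquad\text{for }1\le i\le r,
\end{equation}
where for $i=1$ we use the preceding estimate with $i=2$ and the fact that $r\ge3$. The case $i=1$ of \eqref{eq-prefix} shows that $r^2=\Oh(m)$. By \eqref{eq-length}, \eqref{eq-slack}, and \eqref{eq-prefix},
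\[
\sum_{i=1}^{r-2}\ell_i\ \le\ 2m+\sum_{i=1}^{r}(2m-r^2+i^2+6r)\ =\ 2mr-\tfrac23r^3+\Oh(m).
\]
For $x\ge0$, the function $2mx-\frac23x^3$ is largest at $x=\sqrt m$, where it equals $\frac43m^{3/2}$.
\end{proof}

The last two sweeps may pass through sets much larger than $k$. The following lemma lets us ignore the surplus tokens.

\begin{lemma}\label{le-trim}
Suppose that $X$ and $Y$ are joined by a walk consisting of $q$ ascending or descending paths. Then $\dist_{\TAR_k(G)}(X,Y)\le q\cdot\min\{2(n-k),\ 2qk+|X|+|Y|\}$.
\end{lemma}

\begin{proof}
Any two nodes differ in at most $2(n-k)$ vertices, which gives the first bound. As $T$ runs through one of the $q$ paths, the sets $T\cap L$ form a chain under inclusion. So some set of at most $k$ vertices of $L$ meets each of them in $\min\{k,|T\cap L|\}$ vertices. The same holds for $R$. Let $K$ be the union of $X$, $Y$, and the $2q$ sets obtained in this way. Every node $T$ of the walk satisfies
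\[
|T\cap K|\ge\min\{k,|T\cap L|\}+\min\{k,|T\cap R|\}\ge k.
\]
Intersecting all nodes with $K$ and deleting repetitions therefore gives a walk from $X$ to $Y$. Each of its $q$ pieces has length at most $|K|\le2qk+|X|+|Y|$.
\end{proof}

We can now derive Theorem~\ref{th-upper}. In $(|I|-k)+(|J|-k)$ steps, shrink $I$ and $J$ to nodes $S$ and $S'$ of size $k$. Run the sweeps from both, using primes for the objects defined from $S'$. By Lemma~\ref{le-count}, reaching $E_{r-2}$ from $S$ and $E'_{r'-2}$ from $S'$ takes at most $\frac83m^{3/2}+\Oh(m)$ steps in total, and these two nodes have size at most $2k$. By Lemmas~\ref{le-improve} and~\ref{le-sweep}, consecutive members of the list
\[
E_{r-2},\quad E_{r-1},\quad X_r,\quad X_r\vee X'_{r'},\quad X'_{r'},\quad E'_{r'-1},\quad E'_{r'-2}
\]
are joined by ascending or descending paths. Lemma~\ref{le-trim} with $q=6$ bounds the distance between the two ends of the list by $6\min\{2(n-k),16k\}\le96m$. This proves the theorem, given Lemma~\ref{le-obstacle}.

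\subsubsection*{Proof of Lemma~\ref{le-obstacle}}
The even case is symmetric, so let $i$ be odd. We have $E_{i-1}\preceq E_{i-3}\preceq E_{i-2}\preceq E_i$. By Lemma~\ref{le-sweep}, the nodes $X_{i-2}$, $X_{i-1}$, and $X_i$ are peaks of
\[
[E_{i-3},E_{i-2}],\qquad[E_{i-1},E_{i-2}],\qquad\text{and}\qquad[E_{i-1},E_i],
\]
respectively. Let $Z$ be a peak of the fourth interval of this kind, namely $[E_{i-3},E_i]$.

Since $Z\wedge X_i\in[E_{i-1},E_i]$, we have $|Z\wedge X_i|\le|X_i|$, and hence $|Z\vee X_i|\ge|Z|$ by \eqref{eq-mod}. So $Z\vee X_i$ is also a peak of $[E_{i-3},E_i]$, and we may assume $X_i\preceq Z$. It follows that $Z\vee E_{i-2}=E_i$. Define $W=Z\wedge E_{i-2}$. Then
\[
\varphi(Z)\setminus\varphi(W)=\varphi(Z)\setminus\varphi(E_{i-2})=\varphi(E_i)\setminus\varphi(E_{i-2}).
\]
Intersecting this identity with $L$ and with $R$ gives (a).

Next, $X_i\vee X_{i-2}\in[E_{i-3},E_i]$ and $X_i\wedge X_{i-2}\in[E_{i-1},E_{i-2}]$. As $i\le r$, we also have $|X_i|>|X_{i-1}|$. Therefore
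\begin{equation}\label{eq-better}
|Z|\ \ge\ |X_i\vee X_{i-2}|\ \ge\ |X_i|+|X_{i-2}|-|X_{i-1}|\ >\ |X_{i-2}|\ \ge\ k+i-3.
\end{equation}
From $|Z|\ge|E_i|$ and \eqref{eq-mod} we get $|W|=|E_{i-2}|+|Z|-|E_i|\ge k+s_{i-2}$. Since $[W,Z]\subseteq[E_{i-3},E_i]$, the node $Z$ is a peak of $[W,Z]$. This proves (b).

Finally, $Z$ is a peak of $[Z,E_i]=[Z,E_{i-2}\vee Z]$. Applying Lemma~\ref{le-project}(b) to $E_{i-3}\up E_{i-2}$ gives $E_{i-3}\up W$. If $W\up Z$ held, we would have $E_{i-3}\up Z$. But $X_{i-2}$ is a largest node that can be reached from $E_{i-3}$ by an ascending path, and $Z$ is larger by \eqref{eq-better}. This proves (c). \qed

\section{Tight bounds on sparse bipartite graphs}\label{sec-sparse}
The obstacles in Section~\ref{sec-lower} were bicliques. In a sparse graph an obstacle may need many more vertices, which leaves room for fewer sweeps. To make this precise we need a version of the pathwidth bound of de Berg, Jansen, and Mukherjee~\cite{BJM} for ascending paths. We keep the notation of Section~\ref{sec-upper}.

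\begin{lemma}\label{le-pathwidth}
Let $W\preceq Z$ be independent sets such that $Z$ is a peak of $[W,Z]$. If $G[W\Delta Z]$ has pathwidth at most $p\ge0$ and $|W|\ge k+p+1$, then $W\up Z$.
\end{lemma}

\begin{proof}
We use induction on $|Z\setminus W|$, and take neighborhoods $N(\cdot)$ in $G[W\Delta Z]$. We have $|W\setminus Z|\le|Z\setminus W|$, so if $Z\setminus W$ is empty then $W=Z$. Otherwise, let $A\subseteq Z\setminus W$ be an inclusion-minimal non-empty set with $|N(A)|\le|A|$, and let $C=N(A)$. The set $W'=(W\setminus C)\cup A$ belongs to $[W,Z]$ and satisfies $|W'|\ge|W|$. So $W'\up Z$ by induction, and it remains to show $W\up W'$.

This is clear if $C=\emptyset$. If $C\neq\emptyset$, the minimality of $A$ implies $|N(A')|\ge|A'|$ for all $A'\subseteq A$. Go through a nice path decomposition of $G[A\cup C]$ of width at most $p$. Remove each vertex of $C$ when it is introduced, and add each vertex of $A$ when it is forgotten. The current set stays independent, because all neighbors of a forgotten vertex have been introduced. At a bag $B$, let $A'\subseteq A$ and $C'\subseteq C$ consist of the vertices not yet introduced. Then $N(A')\subseteq C'\cup(B\cap C)$, so $|C'|\ge|A'|-|B\cap C|$. The number of vertices of the current set in $A\cup C$ is thus
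\[
|A|-|A'|-|B\cap A|+|C'|\ \ge\ |A|-|B|\ \ge\ |C|-p-1.
\]
Hence the current set has size at least $|W|-p-1\ge k$.
\end{proof}

\begin{lemma}\label{le-wide}
For $3\le i\le r$ we have $\pw(G[D_i])\ge\lfloor i/2\rfloor-1$.
\end{lemma}

\begin{proof}
Lemmas~\ref{le-obstacle} and~\ref{le-pathwidth} give $\pw(G[D_i])\ge s_{i-2}$. It therefore suffices to show that $s_j>s_{j-2}$ for $2\le j\le r$. For odd $j$, the set $X_j\wedge E_{j-2}$ lies in $[E_{j-1},E_{j-2}]$, of which $X_{j-1}$ is a peak. By \eqref{eq-mod}, $|E_j|\ge|E_{j-2}|+|X_j|-|X_{j-1}|>|E_{j-2}|$. The even case is symmetric.
\end{proof}

\begin{corollary}\label{co-sparse}
Every component of $\TAR_k(G)$ has diameter $\Oh(n^{4/3})$ if $G$ excludes a fixed minor, and $\Oh(n\log n)$ if $G$ has bounded treewidth.
\end{corollary}

\begin{proof}
In the first case, Lemma~\ref{le-wide} and Proposition~\ref{pr-pw}(a) give $|D_i|=\Omega(i^2)$ for $4\le i\le r$. The sets $D_i$ are disjoint, so $r=\Oh(n^{1/3})$. In the second case, Proposition~\ref{pr-pw}(b) gives $r=\Oh(\log n)$. From any node we reach a node of size $k$ in at most $n$ steps, and then an optimal node in at most $rn$ steps. By Lemma~\ref{le-improve}, two optimal nodes of a component are at distance at most $2n$.
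\end{proof}

For the matching lower bounds we need sparse substitutes for the bicliques. A \emph{$b$-lock} is a bipartite graph $K$ with bipartition $(P,Q)$ such that the maximum independent sets of $K$ are exactly $P$ and $Q$, and $b$ is the least integer for which $P$ and $Q$ are connected in $\TAR_{|Q|-b}(K)$. Graphs with the first property are called bistable in~\cite{BJM}. That paper also shows that graphs of treewidth two can require arbitrarily many spare tokens, by a tree-based construction close to the one in part (c) below.

\begin{lemma}\label{le-locks}
For every $b\ge2$ there is a $b$-lock of each of the following kinds:
\begin{itemize}
\item[(a)] with $\Oh(b)$ vertices, maximum degree at most four, and a vertex of degree at most three in $Q$;
\item[(b)] planar, with $\Oh(b^2)$ vertices;
\item[(c)] of treewidth two, with $\Oh(3^b)$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
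For a connected graph $F$, let $F^*$ be the bipartite graph with parts $P=V(F)$ and $Q=\{v'\mid v\in V(F)\}$ in which $u$ is adjacent to $v'$ whenever $u=v$ or $uv\in E(F)$. We claim that $F^*$ is a $(\pw(F)+1)$-lock. A maximum independent set contains one of $v,v'$ for each $v$, and it makes the same choice at adjacent vertices of $F$. So it equals $P$ or $Q$. Given a nice path decomposition of $F$, we can remove $v'$ when $v$ is introduced and add $v$ when $v$ is forgotten. This connects $Q$ to $P$ in $\TAR_{|Q|-\pw(F)-1}(F^*)$.

Conversely, suppose that $Q$ and $P$ are connected in $\TAR_{|Q|-t}(F^*)$. Regarding $P$ as the side $L$, we get $Q\up P$ from Lemma~\ref{le-improve}. To each node of an ascending path from $Q$ to $P$, assign the bag of all $v$ such that the node contains neither $v$ nor $v'$. These bags have size at most $t$, and each $v$ occurs in a non-empty consecutive run of them. If $uv\in E(F)$, then $u$ and $v$ are both in the bag just before the first of them is added. Hence $t\ge\pw(F)+1$, which proves the claim.

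For (a), start from the cubic graph of Proposition~\ref{pr-pw}(d). Delete vertices one at a time, keeping the graph connected, until the pathwidth is $b-1$. The resulting graph $F$ has a vertex of degree at most two, and $F^*$ is as required. For (c), do the same starting from the tree of Proposition~\ref{pr-pw}(c). When $F$ is a tree, $F^*$ is built by repeatedly gluing a $4$-cycle onto an edge, so it has treewidth two.

For (b), take the $2b\times2b$ grid, with color classes $P$ and $Q$, and fix a Hamiltonian cycle. Every subgraph containing this cycle has exactly $P$ and $Q$ as maximum independent sets, so it is a $t$-lock for some $t$. The cycle itself is a $2$-lock.

The full grid has $t\ge b$. To see this, split it into $b$ horizontal strips of two rows, and also into $b$ vertical strips of two columns. Each strip is Hamiltonian. So an independent set contains at most half of a strip, and if it contains exactly half, then this half is a color class of the strip. We call such a strip \emph{full}. An independent set of size greater than $|Q|-b$ has a full horizontal strip and a full vertical strip. Any two strips of different directions share a $4$-cycle, so all full strips have the same color. Adding a vertex leaves the full strips unchanged. Hence this color is constant on each component of $\TAR_{|Q|-b+1}$, and $P$ and $Q$ lie in different components.

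Deleting an edge $e$ lowers $t$ by at most one, because a sequence for the smaller graph becomes valid for the larger graph once a fixed endpoint of $e$ is dropped from all of its sets. So if we delete the edges outside the cycle one at a time, we meet a $b$-lock.
\end{proof}

We now assemble the locks. Fix integers $c>r\ge2$, and construct a graph $G$ as follows. Start with a \emph{ladder} having vertices $x_v\in L$ and $x'_v\in R$ for $-c\le v\le c$, where $x_u$ is adjacent to $x'_v$ whenever $|u-v|\le1$. We call $\{x_v,x'_v\}$ the \emph{rung} at position $v$. The ladder is $F^*$ for a path $F$, so it is a $2$-lock. At each position $v$ with $|v|\le r$, add a reward $y_v\in\side(v)$ and two disjoint copies of a $(|v|+2)$-lock, each with its part $P$ in $\side(v)$. Join $y_v$ to the vertex of rung $v$ outside $\side(v)$, and to one vertex of $Q$ in each of the two copies.

Let $I$ consist of all vertices $x_v$ and the part $Q$ of every lock. Let $J$ consist of all vertices $x_v$ and the part $P$ of every lock. Put $k=|I|-2$. Given an independent set, we say that a lock is \emph{open} if the set contains its part $P$.

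\begin{lemma}\label{le-ladder}
We have $4(c-r)(r-1)\le\dist_{\TAR_k(G)}(I,J)<\infty$.
\end{lemma}

\begin{proof}
We first connect $I$ to $J$. Let $0\le j\le r$. Suppose that the current set consists of one side of the ladder, the parts $P$ of the locks at positions $|v|<j$, and the parts $Q$ of all other locks. Using the two spare tokens, move the ladder to $\side(j-1)$. Then add the $j$ rewards $y_v$ with $|v|<j$ and $v\equiv j-1\pmod2$. The size is now $k+j+2$, so we can open the locks at positions $\pm j$ one after another. Remove the rewards again. Doing this for $j=0,\dots,r$ and then returning the ladder to $L$, we reach $J$.

Now fix any path from $I$ to $J$. A $b$-lock is \emph{critical} at a node if the node contains at most $|Q|-b$ of its vertices. By definition, every lock must be critical at some node before it is first open. For $1\le j\le r$, let $Z_j$ be the first node at which some lock at a position $|v|\ge j$ is critical. The nodes $Z_1,\dots,Z_r$ occur in this order, and at $Z_j$ no lock at a position $|v|\ge j$ is open.

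Let the \emph{unit} at $v$ consist of rung $v$ and, if $|v|\le r$, the reward $y_v$ and its two locks. The \emph{excess} of a unit is the number of its vertices in $Z_j$ minus the number of its vertices in $I$. The excesses add up to at least $-2$. We bound them as follows.
\begin{itemize}
\item Every unit has excess at most $1$. Equality requires that $y_v\in Z_j$ and that rung $v$ is occupied, necessarily in $\side(v)$. Two consecutive units therefore cannot both have excess $1$. So the $2j-1$ units with $|v|<j$ have total excess at most $j$, and equality forces the rungs $\pm(j-1)$ to be occupied in $\side(j-1)$.
\item If a lock at $v$ is not open, then this lock and $y_v$ together contain at most $|Q|$ vertices of $Z_j$. So a unit with $|v|\ge j$ has excess at most $0$, and at most $-1$ if its rung is empty.
\item Some unit with $|v|\ge j$ has a critical lock. Its other lock is not open. So this unit has excess at most $-(j+2)$, and at most $-(j+3)$ if its rung is empty.
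\end{itemize}
Since $j-(j+2)=-2$, all of these bounds are attained. Hence the rungs $\pm(j-1)$ are occupied in $\side(j-1)$, and all rungs with $|v|\ge j$ are occupied. Consecutive occupied rungs are occupied on the same side, so all of these rungs are occupied in $\side(j-1)$. For $1\le j<r$, the nodes $Z_j$ and $Z_{j+1}$ thus differ on all $4(c-r)$ vertices of the rungs with $|v|>r$.
\end{proof}

\begin{theorem}\label{th-sparse}
Consider the bipartite graphs $G$ with at most $n$ vertices in one of the following classes. The largest diameter of a component of $\TAR_k(G)$, and likewise of $\TJ_k(G)$, over all such $G$ and all $k$, is
\begin{itemize}
\item[(a)] $\Theta(n^{3/2})$ for graphs of maximum degree at most $d$, for every fixed $d\ge4$;
\item[(b)] $\Theta(n^{4/3})$ for planar graphs, and for $H$-minor-free graphs for every fixed non-planar $H$;
\item[(c)] $\Theta(n\log n)$ for graphs of treewidth at most $w$, for every fixed $w\ge2$.
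\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{th-upper}, Corollary~\ref{co-sparse}, and Proposition~\ref{pr-tj}.

For the lower bounds, use the locks from the corresponding part of Lemma~\ref{le-locks}. In case (a) we attach each reward to lock vertices of degree at most three, so that $G$ has maximum degree four. Every edge at a reward is a bridge, so $G$ is planar in case (b) and has treewidth two in case (c). We can choose $r=\Theta(n^{1/2})$, $r=\Theta(n^{1/3})$, and $r=\Theta(\log n)$, respectively, so that the locks and rewards use at most $n/2$ vertices. With $c=\lfloor n/8\rfloor-1$, the ladder also uses at most $n/2$ vertices. Lemma~\ref{le-ladder} then gives a finite distance of $\Omega(rn)$ in $\TAR_k(G)$. Removing one vertex from each of $I$ and $J$ changes this distance by at most two, and Proposition~\ref{pr-tj} transfers the bound to $\TJ_{k+1}(G)$.
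\end{proof}

\end{document}
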